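# Global bifurcations of the swap and chiral-swap phases in the nonreciprocal Swift-Hohenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the two phases with oscillating amplitude in the one-mode reduction of the nonreciprocal Swift-Hohenberg model. The analysis holds at finite amplitude, throughout the range of couplings in which these phases have been observed. We prove that the swap state is unique, exists on one side of a single threshold, ends there in a global bifurcation, and is stable near this end point. We also prove that a chiral-swap state exists whenever the chiral and swap states both exist and are both unstable. Near the point where the phase boundaries merge, we establish the sequence chiral, chiral-swap, swap, aligned, and obtain the widths of the two intermediate regions. For small parameters, the oscillating states persist in the partial differential equations.

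## I. Introduction

Nonreciprocal coupling can turn a static pattern into a moving one [1,2]. Fruchart *et al.* found five phases in two coupled Swift-Hohenberg equations [1]: disordered (D), aligned (A), swap (S), chiral-swap (CS), and chiral (C). The last four are steady, standing, modulated, and traveling waves, respectively.

Tateyama *et al.* reduced this nonreciprocal Swift-Hohenberg (NRSH) model to its critical Fourier mode and derived the local bifurcation lines of the D, A, and C states [3]. Their account of the S and CS phases rests on simulations and on the linearization at the C state. They left the global bifurcations open.

The closest later work is that of Tateyama, Greve, and coworkers [4], who also allowed the two fields to have different growth rates. They followed the S and CS branches by numerical continuation and identified several organizing centers. Near the Takens-Bogdanov point they applied the normal-form theory of Dangelmayr and Knobloch [5]. That theory is local, and its nondegeneracy condition fails for equal growth rates, the case of Refs. [1,3]. For the one-mode system, the heteroclinic, infinite-period, and S–CS boundaries are obtained numerically in Ref. [4].

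Here we treat the S and CS states by proof, without assuming that they are small or close to a local bifurcation. The main step is the construction of a global Poincaré section. The strategy goes back to the fixed-point method for feedback oscillators [6]. Our system lacks the monotone feedback structure used there, and we replace it by two explicit regions that oscillating orbits cannot enter.

Section II introduces the model, and Sec. III defines the patterns and states the results. Section IV gives the proofs, with two computations placed in the appendices. Section V discusses what remains open, and Sec. VI concludes.

## II. Nonreciprocal Swift-Hohenberg model

### A. Governing equations

On a periodic domain of length $2\pi$, the model is

$$
\begin{aligned}
\partial_t\phi&=[\varepsilon-(1+\partial_x^2)^2]\phi-\phi^3-(\chi+\alpha)\psi,\\
\partial_t\psi&=[\varepsilon-(1+\partial_x^2)^2]\psi-\psi^3-(\chi-\alpha)\phi .
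\end{aligned}\tag{1}
$$

Its one-mode reduction [3] is

$$
\begin{aligned}
\partial_t\phi_1&=(\varepsilon-3|\phi_1|^2)\phi_1-(\chi+\alpha)\psi_1,\\
\partial_t\psi_1&=(\varepsilon-3|\psi_1|^2)\psi_1-(\chi-\alpha)\phi_1 .
\end{aligned}\tag{2}
$$

The S and CS phases were observed for $\varepsilon>0$ and $\chi<\alpha<\sqrt2\chi$. We work in this range and include $\alpha=\sqrt2\chi$ as a limiting case. Set

$$
\kappa=\frac{\chi}{\alpha}\in\left[\tfrac1{\sqrt2},1\right),\qquad \Omega=\frac{\sqrt{\alpha^2-\chi^2}}{\varepsilon}.
$$

At fixed couplings, increasing $\varepsilon$ means decreasing $\Omega$.

### B. Translation-invariant variables

Write $\phi_1=\sqrt{\varepsilon(1+\kappa)/3}\,w_1$ and $\psi_1=\sqrt{\varepsilon(1-\kappa)/3}\,w_2$. A dot denotes the derivative with respect to $\tau=2\varepsilon t$. Define

$$
s+u=|w_1|^2,\quad s-u=|w_2|^2,\quad v+iz=\Omega\,\bar w_1w_2,
$$

and abbreviate $m=s+\kappa u$ and $D=\kappa s+u$. Equation (2) gives

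$$
\begin{aligned}
\dot s&=(1-m)s-Du, &\dot u&=(1-m)u-Ds-v,\\
\dot v&=(1-m)v+\Omega^2u, &\dot z&=(1-m)z,
\end{aligned}\tag{3}
$$

with $v^2+z^2=\Omega^2(s^2-u^2)$. This is a flow for $(s,u,v)$ in a solid cone whose surface is $z=0$. The phases of the modes obey

$$
\frac{d}{d\tau}\arg w_j=-\frac{z}{2|w_j|^2}.\tag{4}
$$

Two consequences of Eq. (3) will be used repeatedly:

$$
\dot s=s(1-s)-u(2\kappa s+u),\tag{5}
$$

$$
\ddot u+(3m-2)\dot u=(m-1)[\kappa(s^2-u^2)+u]+(2D^2-\Omega^2)u.\tag{6}
$$

Equation (5) gives $s(1-4s)\le\dot s\le s[1-(1-\kappa^2)s]$. Hence forward orbits are bounded and the origin repels.

## III. Identification of patterns

### A. Chiral and aligned states

The C state is the fixed point $\mathrm C=(1,0,-\kappa)$. It lies inside the cone for $\Omega>\kappa$, and its characteristic polynomial is

$$
\lambda^3+2\lambda^2+(\Omega^2+1-3\kappa^2)\lambda+\Omega^2-\kappa^2.\tag{7}
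$$

It is stable for $\Omega>\Omega_{\rm HB}=\sqrt{5\kappa^2-2}$ and unstable for $\kappa<\Omega<\Omega_{\rm HB}$. These are the Hopf and pitchfork conditions of Ref. [3].

On the surface $z=0$, the amplitudes are real up to a constant common phase. Put $u=s\cos\theta$, $v=\Omega s\sin\theta$, and $c=\cos\theta$. We obtain a flow on a cylinder,

$$
\dot\theta=\Omega+sg,\qquad \dot s=s(1-sf),\tag{8}
$$

where $f=1+2\kappa c+c^2$, $g=(\kappa+c)\sin\theta$, and $f'=-2g$. The real $(w_1,w_2)$ plane without its origin covers this cylinder twice.

The divergence of Eq. (8) with respect to the area element $s^{-3/2}ds\,d\theta$ is

$$
-\tfrac12-\tfrac32s\sin^2\theta<0.\tag{9}
$$

Thus the cylinder contains no compact invariant set of positive area.

The A states satisfy $s=1/f$ and $\Omega=\gamma(\theta):=-g/f$. Let $\Omega\ge\kappa$. For $\sin\theta>0$ we have $\gamma<1/2$, because $f=(\kappa+c)^2+1-\kappa^2$. So all A states lie on the arc $\sin\theta<0$, $c>-\kappa$. We compute

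$$
f^2\gamma'=1-2\kappa^2-3\kappa c-3c^2-\kappa c^3.
$$

The right side is concave in $c$, positive at $c=-\kappa$, and nonpositive at $c=0$. Therefore $\gamma$ has a single, nondegenerate maximum $\Omega_{\rm SN}$ on this arc. We have $\Omega_{\rm SN}\ge\gamma(3\pi/2)=\kappa$, with equality only for $\kappa^2=1/2$.

The Jacobian determinant at an A state equals $\gamma'$, and the trace is negative by Eq. (9). For $\kappa\le\Omega<\Omega_{\rm SN}$ there are thus a sink $A_s$ and, at larger $\theta$, a saddle $A_u$. They merge in a saddle-node at $\Omega_{\rm SN}$, which we also call $A_u$. For $\Omega=\kappa$ we have $A_u=\mathrm C$.

For $\Omega>\kappa$, the A states have $-\kappa<c<0$. Hence $s>1$ there, and the eigenvalue transverse to the surface is negative:

$$
1-m=sc(\kappa+c)<0.\tag{10}
$$

### B. Swap and chiral-swap states

An *S state* is a closed orbit of Eq. (8). If $T$ is its period, define

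$$
\Lambda=\frac1T\int_0^T(1-m)\,d\tau=\frac1T\int_0^T sc(\kappa+c)\,d\tau.\tag{11}
$$

The two integrands differ by $\dot s/s$. The linearization of Eq. (2) about an S state splits into real and imaginary perturbations. The real part has the Floquet exponent zero and, by Eq. (9), one negative exponent. The imaginary part has trace $1-m$ and contains the translation mode, so its exponents are zero and $\Lambda$. The S state is therefore stable for $\Lambda<0$ and unstable for $\Lambda>0$.

A *CS state* is a closed orbit of Eq. (3) with $z\ne0$. Its amplitudes are periodic, and by Eq. (4) the pattern always moves in the same direction.

### C. Results

In Theorems 1–3, we assume $\chi<\alpha<\sqrt2\chi$.

**Theorem 1.** *For each $\kappa$ there is $\Omega_{\rm S}\in(\kappa,\Omega_{\rm SN}]$ with the following properties.*

*(a) An S state exists if and only if $\Omega>\Omega_{\rm S}$. It is unique up to shifts in space and time.*

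*(b) As $\Omega\downarrow\Omega_{\rm S}$, its period diverges and it converges to a homoclinic loop of $A_u$. In the real plane, this is a heteroclinic cycle between two opposite steady states.*

*(c) For $\alpha$ near $\chi$, we have $\Omega_{\rm S}<\Omega_{\rm SN}$. For $\alpha$ near $\sqrt2\chi$, we have $\Omega_{\rm S}=\Omega_{\rm SN}$, and the bifurcation is a saddle-node on an invariant circle.*

*(d) The S state is stable for $\Omega$ slightly above $\Omega_{\rm S}$ and unstable for large $\Omega$.*

**Theorem 2.** *If $\Omega_{\rm S}<\Omega<\Omega_{\rm HB}$ and $\Lambda>0$, a CS state exists. In each period, both $|w_1|$ and $|w_2|$ take values above and below their value $1$ in the C state.*

**Theorem 3.** *Let $\sigma=2\kappa^2-1>0$ be small. Then $\Lambda$ has exactly one zero $\Omega_{\rm D}$ in $(\Omega_{\rm SN},\Omega_{\rm HB}]$, and this zero is simple. As $\sigma\to0$,*

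$$
\Omega_{\rm D}-\Omega_{\rm SN}\sim\frac{8\sqrt2\,\pi^2}{27K_0^2}\,\sigma^2,\qquad \Omega_{\rm HB}-\Omega_{\rm D}\sim\sqrt2\,\sigma,\tag{12}
$$

*where $K_0>0$ is the integral in Eq. (19). A CS state exists for all $\Omega_{\rm D}<\Omega<\Omega_{\rm HB}$, and the S state is stable for all $\Omega_{\rm SN}<\Omega<\Omega_{\rm D}$.*

**Theorem 4.** *Fix $(\varepsilon,\chi,\alpha)$, and consider Eq. (1) with parameters $\mu(\varepsilon,\chi,\alpha)$ for sufficiently small $\mu>0$. If Eq. (2) has an S state with $\Lambda\neq0$, then Eq. (1) has a standing wave with the same stability. Under the hypotheses of Theorem 2, Eq. (1) has a modulated traveling wave.*

## IV. Theoretical analysis

### A. Two regions followed backward in time

For $s<1$, put $a=1-s$, $U=u/a$, and $V=(v+\kappa)/a$. Define

$$
\begin{aligned}
\mathcal K_+&=\{u\ge0,\ s\ge1,\ \dot u\le0\}\setminus\{\mathrm C\},\\
\mathcal K_-&=\{s<1,\ u\le0,\ V\ge\kappa,\ U^2+V^2/(4\kappa^2)<1\}.
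\end{aligned}
$$

**Lemma 1.** *Let $\kappa\le\Omega\le\Omega_{\rm HB}$.*

*(a) An orbit that is in $\mathcal K_+$ at some time has $u>0$ at all earlier times.*

*(b) Follow an orbit backward from $\mathcal K_-$. The inequalities $s<1$ and $2u\le1-s$ hold as long as $u\le0$. They continue to hold on the adjoining interval where $u>0$, including its end point.*

*(c) The point $\mathrm C$ has an eigenvalue $\lambda\le-2$ whose eigenvector is not in the plane $u=0$. Near $\mathrm C$, the two branches of the corresponding stable manifold lie in $\mathcal K_+$ and $\mathcal K_-$. If $\kappa<\Omega<\Omega_{\rm HB}$, they lie in the interiors of these sets, and the other two eigenvalues have positive real parts.*

The proof is in Appendix A.

### B. Global bifurcation of the swap state

We prove Theorem 1. The polar form and the comparison in one parameter are classical tools for planar systems of this type [7,8].

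*Uniqueness and shape.* By Eq. (9), there is at most one closed orbit, it winds around the cylinder, and it is hyperbolic and attracting. It winds in the positive direction because $\dot\theta=\Omega$ at $\theta=0$.

At a zero of $\dot\theta$ that is not a fixed point, $\ddot\theta=g\dot s\neq0$. If the closed orbit had such a zero, some line $\theta=\text{const}$ would be crossed in the directions $+,-,+$ in order of increasing $s$. This is impossible, since $\dot\theta$ is affine in $s$. So $\dot\theta>0$ on the closed orbit.

*Existence.* With $\rho=\Omega/s$, closed orbits are the periodic solutions of

$$
\frac{d\rho}{d\theta}=\frac{\rho\,(f-\rho/\Omega)}{\rho+g},\qquad \rho>\max(0,-g).\tag{13}
$$

The right side increases with $\Omega$. A periodic solution is therefore a subsolution for every larger $\Omega$, while a large constant is a supersolution. The set of $\Omega$ admitting an S state is thus closed under increasing $\Omega$, and it is open by hyperbolicity. It contains $(\Omega_{\rm SN},\infty)$ by the Poincaré-Bendixson theorem. So it equals $(\Omega_{\rm S},\infty)$ for some $\Omega_{\rm S}\le\Omega_{\rm SN}$.

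*End of the branch.* Let $\Omega$ decrease to $\max(\Omega_{\rm S},\kappa)$. Away from fixed points, $\dot\theta$ is bounded below along the closed orbits. Otherwise a limiting orbit would have $\dot\theta\ge0$ and a simple zero of $\dot\theta$.

Hence either the orbits converge to a closed orbit, or they approach a fixed point, which cannot be the sink. In the second case they leave $A_u$ along its unstable separatrix $\Gamma$ with $\dot\theta>0$. As a limit of closed graphs over $\theta$, the curve $\Gamma$ returns to $A_u$ after one turn. The period diverges, and the time spent outside any neighborhood of $A_u$ stays bounded.

*The case $\Omega=\kappa$.* Let $\Gamma^s$ be the stable branch of $\mathrm C=A_u$ that lies in $\mathcal K_-$. Now $v\ge-\kappa s$ throughout the cone, so every point with $u=0$, $s<1$, and $\dot u\ge0$ belongs to $\mathcal K_-$. Repeated use of Lemma 1(b) gives $s<1$ and $2u\le1-s$ on all of $\Gamma^s$.

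The other eigendirection of $\mathrm C$ in the surface has eigenvalue $\sqrt2\kappa-1$ and satisfies $u=(1-s)/\sqrt2$. Orbits leaving $\mathrm C$ therefore violate these inequalities. The backward limit set of $\Gamma^s$ cannot be $\mathrm C$, a separatrix cycle, a sink, or an attracting closed orbit. By the Poincaré-Bendixson theorem, $\Gamma^s$ comes from the origin.

A closed orbit would separate the origin from $\mathrm C$, since it has $\dot\theta>0$ at $\theta=3\pi/2$. So there is none. For $\kappa^2>1/2$ there is no loop either, because a loop would arrive along $\Gamma^s$. Thus $\Omega_{\rm S}>\kappa$, which proves (a) and (b).

For $\kappa^2=1/2$, the same argument gives $\Omega_{\rm S}=\Omega_{\rm SN}=\kappa$. The loop must then enter the saddle-node along its center direction. The connection from the origin to the strong stable branch of the saddle-node persists for nearby $\kappa$. This proves the second part of (c).

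*Large $\Omega$.* For $R=1/s$ we have

$$
\frac{dR}{d\theta}=\frac1\Omega\,\frac{R(f-R)}{R+g/\Omega}.
$$

The mean of $f$ is $3/2$. Averaging gives a closed orbit $R=3/2+O(1/\Omega)$, uniformly for $\kappa\le1$. So $\Omega_{\rm S}$ stays bounded as $\kappa\to1$. On the other hand, $\Omega_{\rm SN}\to\infty$, because $\gamma=-\tan(\theta/2)$ at $\kappa=1$. This completes (c).

Finally, $\Lambda\to1/3$ as $\Omega\to\infty$. As $\Omega\downarrow\Omega_{\rm S}$, $\Lambda$ tends to the value of $1-m$ at $A_u$, which is negative by Eq. (10). This proves (d). ∎

### C. Existence of the chiral-swap state

We prove Theorem 2. Its hypotheses imply $\kappa<\Omega<\Omega_{\rm HB}$.

*Step 1: the section.* Put $b=-v/s$. On the plane $u=0$,

$$
\dot u=s(b-\kappa s),\qquad z^2=s^2(\Omega^2-b^2).
$$

Where also $\dot u=0$, Eq. (6) gives $\ddot u=\kappa s^2(s-1)$. We use the triangle with its vertex $\mathrm C$ removed,

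$$
\Sigma=\{u=0,\ \kappa<b\le\Omega,\ 1\le s\le b/\kappa\}.
$$

An orbit starting in $\Sigma$ at $\tau=0$ immediately enters $u>0$. Let $\tau_1<\tau_2$ be the next zeros of $u$, set to $\infty$ if they do not exist.

By Lemma 1(a), the orbit avoids $\mathcal K_+$ for $\tau>0$. So if $\tau_1$ is finite, then $s(\tau_1)<1$. The crossing is transversal, because a tangency with $\ddot u<0$ cannot be reached from $u>0$. Since $s(0)\ge1$, Lemma 1(b) now gives

$$
\text{the orbit avoids }\mathcal K_+\cup\mathcal K_-\text{ for }0<\tau\le\tau_2.\tag{14}
$$

The set $\mathcal K_+$ contains the tangency points with $s>1$. The set $\mathcal K_-$ contains all points with $u=0$, $s<1$, and $\kappa s\le b\le\kappa$, since there $\kappa\le V\le\kappa(1+s)$. Hence, if $\tau_2$ is finite, the crossing at $\tau_2$ is transversal and satisfies

$$
b>\kappa,\qquad s<b/\kappa.
$$

We call this point the image under the return map $F$. The set of returning points is relatively open in $\Sigma$, and $F$ is continuous on it.

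*Step 2: orbits that do not return.* Suppose $u$ eventually has one sign. If $z=0$, the Poincaré-Bendixson theorem and Eq. (9) give convergence to an A state.

If $z>0$, then $(v/z)^{\cdot}=\Omega^2u/z$, so $v/z$ is eventually monotone. Suppose its limit is finite. Then $u$ is integrable and tends to zero, so the limit set lies in $\{u=\dot u=\ddot u=0\}$ and equals $\mathrm C$. This contradicts Eq. (14) and Lemma 1(c).

Thus $z\to0$, and $v$ eventually has the sign of $u$. The limit set lies in the sector $0\le\theta\le\pi/2$ or the sector $\pi\le\theta\le3\pi/2$ of the cylinder. The first contains no invariant set, since $\dot\theta\ge\Omega$ there. The second contains no closed orbit or cycle of connections, by Eq. (9). A limit set is chain transitive [9], so it is a single A state. The case $z<0$ follows by reflection.

*Step 3: extension of the return map.* If $\Omega>\Omega_{\rm SN}$, every point of $\Sigma$ returns. Otherwise, $A_u$ can be left only along its separatrices in the surface $z=0$, by Eq. (10).

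Where $g<0$, both off-diagonal entries of the Jacobian of Eq. (8) are negative. The sign patterns $\dot\theta>0>\dot s$ and $\dot\theta<0<\dot s$ therefore persist along orbits. The separatrix $\Gamma$ has the first pattern and crosses $\theta=3\pi/2$ transversally at a point $q$. Equation (5) and $s(A_u)>1$ give $q\in\Sigma$. If $A_u$ is a saddle, its other unstable separatrix converges monotonically to $A_s$ within $u<0$.

If $\Gamma$ converged to a fixed point, these separatrices would form a closed invariant curve. Alone or with the S orbit, that curve would bound an invariant region of positive area, contradicting Eq. (9). So $\Gamma$ converges to the S orbit, and $q$ is a returning point.

Define $F=q$ at all nonreturning points. This extension is continuous. Indeed, convergence to $A_s$ within $u<0$ is an open property. A returning orbit that starts near an orbit converging to $A_u$ passes near $A_u$ and then follows $\Gamma$, so it returns near $q$.

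*Step 4: a fixed point.* Write $(s_1,b_1)=F(s_0,b_0)$ for a returning point with $z\neq0$. If $s_0=1$ and $s_1\le1$, then Eq. (5) shows that $s\le1$ during the whole loop. Since

$$
\frac{d}{d\tau}\ln\frac{z^2}{s}=1-s+\frac{u^2}{s},
$$

we obtain

$$
s_0=1,\ s_1\le1\quad\Longrightarrow\quad s_1(\Omega^2-b_1^2)>\Omega^2-b_0^2,\ \text{ and hence } b_1<b_0.\tag{15}
$$

For small $r>0$, let $\Sigma_r$ be the part of $\Sigma$ with $\kappa+r\le b\le\Omega-r$. Let $\Pi_r$ first move $b$ to the nearest point of this interval, and then move $s$ to the nearest point of $[1,b/\kappa]$. By Brouwer's theorem, $\Pi_r\circ F$ has a fixed point $(s_0,b_0)\in\Sigma_r$. We show that, for small $r$, no fixed point lies on the boundary of $\Sigma_r$.

Suppose that $b_0=\Omega-r$ along a sequence $r\to0$. Then $b_1\ge b_0$. A limit point $(s_*,\Omega)$ has an image $(s_{**},\Omega)$ with $s_*=\max(1,s_{**})$. The limit point returns, for otherwise it would equal $q$, which does return. Two cases remain.

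- If $s_{**}<1$, Eq. (15) gives $b_1<b_0$ for small $r$, a contradiction.
- If $s_{**}=s_*$, the limit point lies on the S orbit. Over one loop, $z$ is then multiplied by a factor tending to $e^{\Lambda T}>1$, while $s_1/s_0\to1$. Again $b_1<b_0$, a contradiction.

The edge $b_0=\kappa+r$ is excluded in Appendix B, using the instability of C.

Therefore $b_1=b_0<\Omega$. The point returns, and $s_0=\max(1,s_1)$. Equation (15) excludes $s_1\le1$, so $1<s_1=s_0<b_0/\kappa$. This is an interior fixed point of $F$, and hence a CS state. At the zeros of $u$ we have $|w_1|^2=|w_2|^2=s$, and $s(\tau_1)<1<s(0)$. ∎

Near all these fixed points $\Pi_r\circ F=F$. The fixed points of $F$ in $\Sigma_r$ thus form a compact set of returning interior points with total fixed-point index one.

### D. Connection of the branches near the degenerate point

We prove Theorem 3. At $\kappa=\Omega=1/\sqrt2$, Sec. IV B gives a loop that enters and leaves the saddle-node along the center direction. It is a smooth, normally hyperbolic invariant circle. By Fenichel's theorem [10], it persists for nearby parameters as a graph $1/s=R(\theta;\kappa,\Omega)$ that is jointly $C^4$. For $\Delta=\Omega-\Omega_{\rm SN}>0$, this graph is the S orbit.

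Equation (8) gives $\Omega f+g=(R+\Omega R_\theta)\dot\theta$. Hence

$$
\Lambda T=\int_0^{2\pi}\frac{\Psi\,c(\kappa+c)}{\Omega-\gamma(\theta)}\,d\theta,\qquad \Psi=\frac{1+\Omega R_\theta/R}{f}.\tag{16}
$$

At the degenerate saddle-node, $R=1$ and $R_\theta=2\kappa$, so $\Psi=2$. With $\varphi=\theta-3\pi/2$,

$$
\gamma=\kappa-\sigma\varphi-\left[\tfrac32\kappa+O(\sigma)\right]\varphi^2+O(\varphi^3).
$$

Thus $\Omega_{\rm SN}=\kappa+O(\sigma^2)$. At the maximum of $\gamma$, we have $c(\kappa+c)=-\sigma/3+O(\sigma^2)$.

Near this maximum, introduce a coordinate $\xi$ by $\gamma=\Omega_{\rm SN}-\xi^2$. The integrand in Eq. (16) becomes

$$
\frac{J_0+J_1\xi+\xi^2J_2(\xi)}{\Delta+\xi^2}\,d\xi .
$$

The $J_1$ term cancels on a fixed symmetric interval, and the $J_2$ term is bounded. Integration gives

$$
\Lambda T=-A\,\frac{\sigma}{\sqrt\Delta}+K,\tag{17}
$$

where $\partial_\Omega A=O(1)$ and $\partial_\Omega K=O(\Delta^{-1/2})$. As $(\sigma,\Delta)\to0$,

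$$
A\to\frac{2\pi}{3}\left(\frac{2\sqrt2}{3}\right)^{1/2},\qquad K\to K_0,\tag{18}
$$

where $K_0$ is the principal value of Eq. (16) on the degenerate loop.

We now show that $K_0>0$. The integrand is $Dc\,d\theta/(\kappa+D\sin\theta)$. Pair the two points of the loop with the same $y=\sin\theta$, and let $D_\pm(y)$ be the values of $D$ at the points with $\pm c>0$. Then

$$
K_0=\int_{-1}^1\frac{\kappa\,(D_+-D_-)}{(\kappa+yD_+)(\kappa+yD_-)}\,dy.\tag{19}
$$

The factors in the denominator are values of $\dot\theta$ and are positive. It suffices to prove $D_+>D_-$. At the degenerate parameters,

$$
\dot D=2s(1+\kappa c)(N-D),\qquad N=\kappa-\frac{\kappa(1+\sin\theta)}{2(1+\kappa\cos\theta)}.
$$

The derivative $dN/d\theta$ has the sign of $-(\cos\theta+\kappa+\kappa\sin\theta)$. So $N$ decreases on $(-\pi/2,3\pi/4]$ and increases on $[5\pi/4,3\pi/2)$.

On the first interval, $D-N$ can cross zero only upward. If $D\le N$ somewhere, then $D<N<\kappa$ and $D$ is increasing at all earlier times. This contradicts the backward limit $D\to\kappa$. So $D>N$ on this interval, and $D$ decreases.

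On the second interval, $D-N$ can cross zero only downward. Since $D=0<N$ at $\theta=5\pi/4$, we have $D<N$ throughout.

There are now three cases.

- For $\kappa<y<1$, both points lie in the first interval, so $D_+>D_-$.
- For $|y|\le\kappa$, we have $D_-\le0<D_+$.
- For $-1<y<-\kappa$, the function $N$ increases with $c$ at fixed $y$, so $D_-<N_-<N_+<D_+$.

This proves $K_0>0$.

By Eq. (17), $\Lambda<0$ as $\Delta\downarrow0$. At $\Omega_{\rm HB}$ we have $\Delta\sim\sqrt2\,\sigma$, so $\Lambda>0$. Every zero in between satisfies $\Delta\sim(A\sigma/K_0)^2$. At such a zero,

$$
\partial_\Omega(\Lambda T)=\frac{K_0+o(1)}{2\Delta}>0.
$$

The zero is therefore unique and simple, and Eq. (12) follows. Theorems 1 and 2 give the remaining statements. ∎

### E. Persistence in the partial differential equations

We prove Theorem 4. At $\mu=0$, the linearization of Eq. (1) has a four-dimensional kernel, spanned by the first Fourier modes. All other eigenvalues are at most $-1$.

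The center manifold theorem with parameters and symmetry [11] gives a locally attracting, $O(2)$-invariant manifold of any prescribed finite smoothness. The other Fourier modes are of third order in $(\phi_1,\psi_1)$ on this manifold. The reduced equations are therefore Eq. (2) with errors of fifth order. After scaling amplitudes by $\sqrt\mu$ and time by $1/\mu$, they are an equivariant $O(\mu)$ perturbation of Eq. (2), in $C^1$ on bounded sets.

The real plane remains invariant by reflection symmetry. The S orbit is hyperbolic in this plane, so it persists, and so does the sign of $\Lambda$.

Where $z\neq0$, the variables $(s,u,v)$ are coordinates on the quotient by translations. The return map persists near the compact fixed-point set of Sec. IV C. That set has index one, so the perturbed map also has a fixed point. Its orbit has oscillating amplitudes, and its phase velocity is close to the nonzero value in Eq. (4). It is a modulated traveling wave of Eq. (1). ∎

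## V. Discussion

Theorem 1 establishes the global bifurcations proposed in Ref. [3] and computed in Ref. [4]. It excludes folds and isolated branches of standing waves, and it shows that a stable S phase occurs for every $\chi<\alpha<\sqrt2\chi$.

Theorem 2 reduces the existence of a three-dimensional periodic orbit to the sign of one integral along a planar orbit. It applies at any distance from the Hopf line, including where a stable A state coexists with the oscillations. Theorem 3 verifies its hypotheses near $\varepsilon=\alpha=\sqrt2\chi$. It also explains why the S region is much thinner than the CS region there: their widths are quadratic and linear in $\sqrt2\chi-\alpha$, respectively.

Several features seen numerically are not proved here.

- We do not show that the CS orbit is unique up to symmetry, or that it is stable.
- Away from $\alpha=\sqrt2\chi$, we do not show that $\Lambda$ has only one zero, or that $\Lambda>0$ on the Hopf line. There, $\Lambda>0$ remains a hypothesis of Theorem 2.
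- We do not show that the global bifurcation changes type only once. Continuation places this change at $\varepsilon\approx0.365\chi$ [4].
- Theorem 4 concerns small parameters and the domain length $2\pi$. It does not address long-wavelength instabilities.

## VI. Conclusion

In the one-mode NRSH model, the swap states form a single branch, which ends in a global bifurcation and is stable near its end. Wherever the chiral and swap states are both unstable, a chiral-swap state exists. Near the degenerate point, these results give the full sequence of states from traveling to static patterns, together with the widths of the intermediate regions.

## Appendix A: Proof of Lemma 1

We use $\kappa^2\le\Omega^2\le5\kappa^2-2<3\kappa^2$.

**(a)** Let $u\ge0$ and $s\ge1$. Since $m-1=s-1+\kappa u$ and $2D^2\ge2\kappa^2s^2+\kappa^2u^2$, the right side of Eq. (6) is at least

$$
(s-1)[\kappa(s^2-u^2)+u]+u\,[3\kappa^2s^2-\Omega^2+\kappa u].
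$$

This is positive unless $(s,u)=(1,0)$. With the same exception, Eq. (5) gives $\dot s<0$. Going backward from $\mathcal K_+$, the variables $s$ and $u$ therefore increase. The derivative $\dot u$ stays negative, because $\ddot u>0$ at any of its zeros.

**(b)** A prime now denotes the derivative in reversed time. Put $\Theta=\kappa+D=2\kappa-a(\kappa-U)$. Equation (3) becomes

$$
\begin{aligned}
a'&=a(m-\Theta U),\\
U'&=V-\Theta(1-U^2),\\
V'&=\kappa-V-(\Omega^2+\kappa^2)U+\Theta UV.
\end{aligned}
$$

In particular, $a$ remains positive as long as $U$ is bounded.

First let $U\le0$, so that $\Theta<2\kappa$. With $E=1-U^2-V^2/(4\kappa^2)$, we have

$$
(V-\kappa)'=(\Theta U-1)(V-\kappa)-U(\Omega^2+\kappa^2-\kappa\Theta),
$$

$$
E'=2\Theta UE+\frac{V}{2\kappa^2}\left[V-\kappa-(3\kappa^2-\Omega^2)U\right].
$$

The first equation preserves $V\ge\kappa$, and the second then preserves $E>0$. The orbit stays in $\mathcal K_-$ until it enters $u>0$. At that moment, $U=0$ and $V<2\kappa$.

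Next let $U\ge0$. We show that

$$
U<\tfrac12,\qquad \Phi:=2\kappa-V-U/a>0
$$

are preserved. The cone condition $u\le s$ gives $U\le s/a$.

The derivative $\Phi'$ is affine in $V$. It equals a multiple of $\Phi$ minus $UB$, where

$$
B=\kappa^2-\Omega^2+2\kappa^2s+2\kappa U\left(a+\frac sa\right)+U^2-\frac1{a^2}.
$$

For $a\le2/3$, the bound $U\le1/2$ gives

$$
B\le\frac54-\left(a-\frac1a+\frac1{a^2}\right)\le\frac54-\frac{17}{12}<0,
$$

since the expression in parentheses decreases with $a$.

For $a\ge2/3$, put $p=s/a\le1/2$. The bound $U\le p$ gives

$$
B\le\frac{4p}{1+p}+2p^2-2p-1\le2p-1-\frac23p^2<0,
$$

where we used $1/(1+p)\le1-2p/3$. So $\Phi>0$ persists while $0\le U\le1/2$.

At $U=1/2$, the cone condition gives $a\le2/3$. Using $\Phi>0$, we find

$$
U'<\frac\kappa2+\frac34a\left(\kappa-\frac12\right)-\frac1{2a}\le\frac12+\frac14-\frac34=0.
$$

Thus $U$ cannot reach $1/2$ from below. This proves (b).

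**(c)** At $\lambda=-2$, the polynomial (7) equals $\Omega_{\rm HB}^2-\Omega^2\ge0$. It therefore has a root $\lambda\le-2$. For $\kappa<\Omega<\Omega_{\rm HB}$ this root is less than $-2$, and the other two roots have positive sum and positive product.

The linearization of Eq. (3) shows that the eigenvector satisfies

$$
U=\frac{1+\lambda}{2\kappa}<0,\qquad V=\frac{\kappa-(\Omega^2+\kappa^2)U}{1-2\kappa U}=2\kappa(1-U^2).
$$

The first expression for $V$ gives $V\ge\kappa$, strictly if $\Omega>\kappa$. The second gives $E=U^2(1-U^2)>0$. So the branch with $s<1$ lies in $\mathcal K_-$, and in its interior if $\Omega>\kappa$. For $\Omega=\kappa$, the inequality $V\ge\kappa$ on this branch follows from the cone condition. On the branch with $s>1$, we have $u>0$ and $\dot u<0$. ∎

## Appendix B: No fixed point next to the chiral state

Suppose that $\Pi_r\circ F$ has fixed points with $b_0=\kappa+r$ along a sequence $r\to0$. Then $\kappa<b_1\le b_0$, so the point returns. Either $s_1=s_0$, or $s_1<s_0=1$. In the second case, Eq. (15) gives $s_1\ge1-O(r)$. In both cases, the two ends of the loop are within $O(r)$ of $\mathrm C$.

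The loop stays in any fixed small ball around $\mathrm C$ once $r$ is small. Otherwise its last entry points into the ball would accumulate on the local stable manifold. By Lemma 1(c), the loop would then meet $\mathcal K_+\cup\mathcal K_-$, contrary to Eq. (14).

The initial displacement lies in the plane $u=0$, so its unstable component is of exact order $r$. This component grows exponentially inside the ball. Hence $\tau_2$ is bounded.

Along a subsequence, $\tau_2\to T_*$, and $(s-1,u,b-\kappa)/r$ converges to a solution of

$$
\dot{\hat s}=-\hat s-2\kappa\hat u,\qquad \dot{\hat u}=-\hat u-\kappa\hat s+\hat b,\qquad \dot{\hat b}=-\nu\hat u,
$$

where $\nu=\Omega^2-\kappa^2>0$. It satisfies $\hat b(0)=1$ and $0\le\hat b(T_*)\le1$. At both ends, $\hat u=0$ and $\dot{\hat u}\ge0$. Moreover $T_*>0$, since three merging zeros of $\hat u$ would force the solution to vanish. We may assume that the same case occurs along the whole subsequence.

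*Case $s_1=s_0$.* We use a quadratic form of the type introduced by Barbashin for third-order equations [12]:

$$
W=\tfrac12(\hat u+\hat b-\kappa\hat s)^2+\tfrac12(1+\nu-2\kappa^2)\hat u^2-\hat b\hat u+\hat b^2/\nu .
$$

Differentiation gives $\dot W=(\Omega_{\rm HB}^2-\Omega^2)\hat u^2$, so $W(T_*)>W(0)$. At the two ends,

$$
W=\tfrac12(\hat b-\kappa\hat s)^2+\hat b^2/\nu,\qquad \hat b-\kappa\hat s\ge0.
$$

Since $\hat s(T_*)=\hat s(0)$ and $0\le\hat b(T_*)\le\hat b(0)$, we get $W(T_*)\le W(0)$, a contradiction.

*Case $s_1<s_0=1$.* Here $\hat s(T_*)\le0$. The linear system gives

$$
\ddot{\hat u}+\dot{\hat u}=\kappa\hat s+(3\kappa^2-\Omega^2)\hat u .
$$

The argument of Lemma 1(a) applies to $(-\hat s,-\hat u)$, starting at $T_*$. It shows that $\hat u<0$ at all earlier times, contradicting $\hat u(0)=0$. ∎
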